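\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathrm{A}}

\title{A short proof of the formula for the critical magnetic field\\ of the Dirac-Coulomb operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong enough constant magnetic field pushes the ground state energy of a relativistic one-electron atom down to the negative continuum. Dolbeault, Esteban and Loss expressed the field strength at which this happens in terms of the infimum of a single quadratic form.

We derive their theorem from a pointwise inequality, obtained by multiplying a test function by an exponential. The argument needs no eigenfunctions and no approximation of the coupling constant. It also bounds the distance from the ground state energy to the negative continuum, from above and from below, for every value of the field.
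\end{abstract}

\noindent{\it Keywords}: Dirac-Coulomb operator, critical magnetic field, ground state energy, Hardy inequality, exponential weight

\section{Introduction}\label{Sec:Intro}

The bound states of a relativistic electron have energies in the spectral gap $(-1,1)$ of the Dirac operator. For a point nucleus with coupling constant $\nu\in(0,1)$ in a constant magnetic field, the lowest of these energies reaches $-1$ at a finite field strength $B(\nu)$, the {\sl critical magnetic field\/} \cite{DEL07}. Dolbeault, Esteban and Loss proved in \cite[Theorem~1]{DEL08} that $B(\nu)=4/\mu(\nu)^2$, where $\mu(\nu)$ is the infimum of an ordinary Rayleigh quotient. The purpose of this note is to give a simpler proof of their theorem.

Section~\ref{Sec:Main} contains the definitions and the statement, to which we add a two-sided estimate of the ground state energy. The proof is in Section~\ref{Sec:Proofs}. Its core is Lemma~\ref{Lem:Weight}, which gives both the finiteness of $\mu(\nu)$ and the difficult half of the formula. The only external input is the Hardy inequality without magnetic field of \cite{DES,DELV}, which serves for the finiteness alone and whose short proof we recall.

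The proof in \cite{DEL08} is the only earlier one that we know. It starts from ground states for a sequence of couplings $\nu_n\to\nu$, with energies tending to $-1$; the existence of ground states comes from the min-max theory of \cite{DES,DEL07}. These states are truncated at radii $R_n$, and the error is estimated by the Cauchy-Schwarz inequality with parameters $\varepsilon_n$ which have to be matched with the radii and the energies. This alters the coupling constant, and a further limit is needed to restore it. We use the same Cauchy-Schwarz inequality, but with a parameter {\sl proportional to $|x|$.\/} The coupling constant is then unchanged, and one estimate, valid for all test functions, replaces the whole construction.

The scaling, the easy half of the formula, the concavity argument and the idea of a trial state built on the lowest Landau level are taken from \cite{DEL07,DEL08}. Comparison with the zero field Hardy inequality also appears in \cite{DEL07}, where a separate computation gives $\mu(\nu)\ge-\sqrt5\,\nu$, a better bound than our $-3\,\nu$. Exponential weights are a classical tool in spectral theory, see for instance \cite{CT}. For a related link between the threshold $-1$ and a Hardy inequality, with general charge distributions and no magnetic field, see \cite{ELS}.

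\section{Main results}\label{Sec:Main}

We write $r=|x|$ for $x\in\R^3$, $s_+=\max(s,0)$, and $\|\cdot\|$ for the norm of $L^2(\R^3,\C^2)$. By a {\sl test function\/} we mean a spinor $\phi\in C_0^\infty(\R^3,\C^2)$ with $\|\phi\|=1$. The Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
satisfy $|(\sigma\cdot v)\,z|=|v|\,|z|$ for $v\in\R^3$ and $z\in\C^2$. For the field $(0,0,B)$, set
\[
\A_B(x):=\frac B2\,(-x_2,x_1,0)\;,\quad P_B:=-\,i\,\sigma\cdot(\nabla-i\,\A_B)\;,\quad
H_B:=\begin{pmatrix}1-\frac\nu r&P_B\\P_B&-1-\frac\nu r\end{pmatrix}.
\]
Eliminating the lower spinor from the eigenvalue equation of $H_B$ leads to
\begin{equation}\label{J}
J[\phi,\lambda,\nu,B]:=\int_{\R^3}\left(\frac{|P_B\phi|^2}{1+\lambda+\frac\nu r}+(1-\lambda)\,|\phi|^2-\frac\nu r\,|\phi|^2\right)d^3x\;.
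\end{equation}
For a test function $\phi$, this is a continuous, strictly decreasing function of $\lambda\in[-1,\infty)$ which tends to $-\infty$. Let $\lambda[\phi,\nu,B]$ be its zero if $J[\phi,-1,\nu,B]>0$, and $-1$ otherwise. The ground state energy and the critical magnetic field are
\begin{equation}\label{Defs}
\lambda_1(\nu,B):=\inf_\phi\lambda[\phi,\nu,B]\;,\qquad
B(\nu):=\inf\Big\{B>0\;:\;\liminf_{b\nearrow B}\lambda_1(\nu,b)=-1\Big\}\;.
\end{equation}
Here and below, $\inf_\phi$ runs over all test functions; see the remark at the end of Section~\ref{Sec:Proofs} for an equivalent convention. When $\lambda_1(\nu,B)$ lies in $(-1,1)$, it is the lowest eigenvalue of $H_B$ in the gap \cite[Theorem~1]{DEL07}. This explains the terminology, but will not be used.

At $\lambda=-1$, the functional \eqref{J} reduces to $\E_{B,\nu}[\phi]+2\,\|\phi\|^2$, where
\[
\E_{B,\nu}[\phi]:=\int_{\R^3}\left(\frac r\nu\,|P_B\phi|^2-\frac\nu r\,|\phi|^2\right)d^3x\;.
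\]
We set
\[
\mu(\nu):=\inf_\phi\E_{1,\nu}[\phi]\;.
\]
For $B>0$, the map $\phi\mapsto\phi_B:=B^{3/4}\,\phi(\sqrt B\,\cdot)$ is a bijection of the set of test functions, and $\E_{B,\nu}[\phi_B]=\sqrt B\,\E_{1,\nu}[\phi]$ by a change of variables. Hence
\begin{equation}\label{Scaling}
\inf_\phi\E_{B,\nu}[\phi]=\sqrt B\,\mu(\nu)\;.
\end{equation}
This suggests that $\lambda_1(\nu,B)>-1$ exactly when $2+\sqrt B\,\mu(\nu)>0$. The difficulty is that the coefficient of $|P_B\phi|^2$ in \eqref{J} is bounded for each $\lambda>-1$ and unbounded for $\lambda=-1$, so that a lower bound on $J$ at $\lambda=-1$ does not obviously survive a small increase of $\lambda$.

\begin{theorem}\label{Thm:Main}
Let $\nu\in(0,1)$. Then $-\infty<\mu(\nu)<0$ and
\begin{equation}\label{Formula}
B(\nu)=\frac4{\mu(\nu)^2}\;.
\end{equation}
The function $\nu\mapsto B(\nu)$ is continuous and strictly decreasing on $(0,1)$. Moreover, for every $B>0$,
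\begin{equation}\label{TwoSided}
\frac{\big(2+\sqrt B\,\mu(\nu)\big)_+}{3+\nu^{-2}}\;\le\;1+\lambda_1(\nu,B)\;\le\;\big(2+\sqrt B\,\mu(\nu)\big)_+\;.
\end{equation}
\end{theorem}

Without \eqref{TwoSided}, this is the theorem of \cite{DEL08}. The lower bound in \eqref{TwoSided} seems to be new.

\section{Proofs}\label{Sec:Proofs}

\subsection{Preliminary results}

We shall evaluate $\E_{B,\nu}$ on compactly supported Lipschitz spinors $\psi$. The mollifications of such a spinor converge to it uniformly and in $H^1$, with supports in a fixed ball, so their norms and their energies $\E_{B,\nu}$ converge as well. Any lower bound $\E_{B,\nu}[\psi]\ge c\,\|\psi\|^2$ therefore extends from $C_0^\infty(\R^3,\C^2)$ to this class.

\begin{lemma}\label{Lem:Weight}
Let $\nu>0$, $\lambda>-1$ and $\delta:=(1+\lambda)/\nu$. If $|B-B'|\le\delta^2$, then every test function $\phi$ satisfies
\[
2+\E_{B',\nu}\big[e^{-\delta r}\phi\big]\le J[\phi,\lambda,\nu,B]+(3+\nu^{-2})\,(1+\lambda)\;.
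\]
\end{lemma}

\begin{proof}
Put $t:=\delta\,r$ and $\psi:=e^{-t}\phi$. At any $x\ne0$,
\[
P_{B'}\psi=e^{-t}\,(P_B\phi+w)\;,\qquad w:=i\,\delta\,\Big(\sigma\cdot\frac xr\Big)\,\phi+(\sigma\cdot\A_{B-B'})\,\phi\;.
\]
Since $|\A_{B-B'}|\le\delta^2r/2$, we have $|w|\le\delta\,(1+t/2)\,|\phi|\le\delta\,e^{t/2}\,|\phi|$. The Cauchy-Schwarz inequality, followed by $1+t\le e^t$, gives
\begin{equation}\label{Pointwise}
|P_{B'}\psi|^2\le e^{-2t}\,(1+t)\left(|P_B\phi|^2+\frac{|w|^2}t\right)\le\frac{|P_B\phi|^2}{1+t}+\frac{\delta^2}t\,|\phi|^2\;.
\end{equation}
Together with $|\psi|^2\ge(1-2\,t)\,|\phi|^2$, this yields
\[
\frac r\nu\,|P_{B'}\psi|^2-\frac\nu r\,|\psi|^2\le\frac{|P_B\phi|^2}{\nu\,\delta+\frac\nu r}-\frac\nu r\,|\phi|^2+\Big(\frac\delta\nu+2\,\nu\,\delta\Big)\,|\phi|^2\;.
\]
As $\nu\,\delta=1+\lambda$, the right hand side has integral $J[\phi,\lambda,\nu,B]-(1-\lambda)+(\nu^{-2}+2)\,(1+\lambda)$. Adding $2$ gives the result.
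\end{proof}

The next lemma is the Hardy inequality of \cite{DES,DELV}. The proof is the usual computation in polar coordinates, as in \cite{DELV}.

\begin{lemma}\label{Lem:Hardy}
For every compactly supported Lipschitz spinor $\psi$, we have $\E_{0,1}[\psi]\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth. With $L:=-\,i\,x\wedge\nabla$, the spin-orbit operator $K:=1+\sigma\cdot L$ is self-adjoint on $L^2(S^2,\C^2)$, with spectrum $\mathbb Z\setminus\{0\}$, see \cite[Section~4.6]{Thaller}. Let $u:=r\,\psi$. The identity $(\sigma\cdot\frac xr)\,(\sigma\cdot\nabla)=\partial_r-\frac1r\,\sigma\cdot L$ shows that $r\,|P_0\psi|=|\partial_ru-Ku/r|$. Hence
\[
\E_{0,1}[\psi]=\int_0^\infty\left(r\,\|\partial_ru\|_{S^2}^2+\frac{\|Ku\|_{S^2}^2-\|u\|_{S^2}^2}r-\frac d{dr}\,(u,Ku)_{S^2}\right)dr\;.
\]
The first two terms are nonnegative. The last one has integral zero, because $u$ vanishes at $r=0$ and for large $r$.
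\end{proof}

\begin{lemma}\label{Lem:mu}
For $\nu\in(0,1]$, we have $-3\,\nu\le\mu(\nu)<0$. On $(0,1)$, the function $|\mu|$ is continuous and strictly increasing.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem:Weight} with $\nu=1$, $\lambda=0$, $B=1$ and $B'=0$. By Lemma~\ref{Lem:Hardy}, for any test function $\phi$,
\[
2\le J[\phi,0,1,1]+4\le\E_{1,1}[\phi]+5\;.
\]
Thus $\E_{1,\nu}[\phi]\ge\nu\,\E_{1,1}[\phi]\ge-3\,\nu$ for all $\nu\in(0,1]$.

The spinor $g:=e^{-(x_1^2+x_2^2)/4}\binom10$ solves $P_1\,g=0$. For $g_R:=(1-r/R)_+\,g$, we therefore have $|P_1\,g_R|=|g|/R$ in the ball $r<R$, and
\[
\int_{\R^3}r\,|P_1\,g_R|^2\,d^3x\le\frac1R\int_{|x_3|<R}|g|^2\,d^3x=4\,\pi\;.
\]
As $R\to\infty$, the integral of $|g_R|^2/r$ increases to that of $|g|^2/r$, which is infinite because $g$ does not depend on $x_3$. So $\E_{1,\nu}[g_R]<0$ for large $R$, and $\mu(\nu)<0$.

Finally,
\[
\frac{\mu(\nu)}\nu=\inf_\phi\left(\nu^{-2}\int_{\R^3}r\,|P_1\phi|^2\,d^3x-\int_{\R^3}\frac{|\phi|^2}r\,d^3x\right)
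\]
is an infimum of nondecreasing affine functions of $\nu^{-2}\in(1,\infty)$. In this variable it is nondecreasing, concave and finite, hence continuous. Thus $|\mu(\nu)|/\nu$ is a positive, continuous, nondecreasing function of $\nu$, and the last assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

If $\lambda:=\lambda[\phi,\nu,B]>-1$, then $0=J[\phi,\lambda,\nu,B]\le\E_{B,\nu}[\phi]+1-\lambda$. So every test function satisfies
\[
1+\lambda[\phi,\nu,B]\le\big(2+\E_{B,\nu}[\phi]\big)_+\;.
\]
Taking the infimum and using \eqref{Scaling}, we obtain the upper bound in \eqref{TwoSided}.

Now let $\lambda>\lambda_1(\nu,B)$. By \eqref{Defs}, there is a test function $\phi$ with $J[\phi,\lambda,\nu,B]\le0$. Put $\psi:=e^{-\delta r}\phi$ with $\delta=(1+\lambda)/\nu>0$. Since $\mu(\nu)<0$ and $\|\psi\|\le1$, it follows from \eqref{Scaling} and from Lemma~\ref{Lem:Weight} with $B'=B$ that
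\[
2+\sqrt B\,\mu(\nu)\le2+\sqrt B\,\mu(\nu)\,\|\psi\|^2\le2+\E_{B,\nu}[\psi]\le(3+\nu^{-2})\,(1+\lambda)\;.
\]
This holds for all $\lambda>\lambda_1(\nu,B)$, and $\lambda_1(\nu,B)\ge-1$, so the lower bound in \eqref{TwoSided} is proved.

Both bounds in \eqref{TwoSided} are continuous in $B$ and vanish exactly when $B\ge4/\mu(\nu)^2$. The set which defines $B(\nu)$ in \eqref{Defs} is therefore $[\,4/\mu(\nu)^2,\infty)$, and \eqref{Formula} follows. The remaining assertions are now contained in Lemma~\ref{Lem:mu}.\qed

\begin{remark}
In \cite{DEL08}, the infimum defining $\lambda_1(\nu,B)$ is written over the test functions for which $J$ changes sign, that is, those with $\lambda[\phi,\nu,B]>-1$. This restriction does not affect its value. Indeed, suppose that $J[\phi,-1,\nu,B]\le0$ for some test function $\phi$, and take a test function $\tilde\phi$ supported in $\{r>1\}\setminus\operatorname{supp}\phi$. For any $\lambda\in(-1,0)$, we have $J[\phi,\lambda,\nu,B]<0<J[\tilde\phi,\lambda,\nu,B]$, so $J[\,\cdot\,,\lambda,\nu,B]$ vanishes at one of the test functions $\cos\theta\,\phi+\sin\theta\,\tilde\phi$. The restricted infimum is then equal to $-1$ as well.
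\end{remark}

\section{Conclusion}\label{Sec:Conclusion}

The formula for the critical field comes down to Inequality~\eqref{Pointwise}. The Cauchy-Schwarz inequality costs a factor $1+t$, which the exponential absorbs, and a factor $1/t$, whose singularity is cancelled by the weight $r$ in $\E_{B,\nu}$. What is left is a constant multiple of $|\phi|^2$, of order $1+\lambda$. Since nothing is lost in the coupling constant, the proofs of \eqref{Formula} and \eqref{TwoSided} also apply at $\nu=1$ to the quantities defined by \eqref{Defs}.

The estimate also describes how the threshold is reached. Since $2+\sqrt B\,\mu(\nu)=2\,\big(1-\sqrt{B/B(\nu)}\,\big)$, for fixed $\nu$ the distance from the ground state energy to $-1$ lies between two positive multiples of $B(\nu)-B$ below the critical field, and it is zero for all $B\ge B(\nu)$.

\end{document}
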